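# Tight Lower Bounds for Pattern Matching under Weighted Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pattern Matching with Weighted Edits (PMwWE) asks for the fragments of a length-$n$ text that are within weighted edit distance $k$ of a length-$m$ pattern, where every edit costs at least $1$. Charalampopoulos, Kociumaka, and Wellnitz (2025) solved it in $\tilde O(nk)$ time and in $\tilde O(n+k^4\cdot n/m)$ time. For unit costs, the exponent $4$ dropped to $3.5$ in 2022 and to $3$ in 2026. It was open whether the weighted problem could follow.

We show that the better of the two weighted algorithms is conditionally optimal, up to subpolynomial factors, for every polynomial relation between $k$ and $m$. The lower bound holds for the decision problem with integer weights. It assumes only that satisfiability of Boolean formulas of subexponential size admits no exponential speedup, which also follows from the Orthogonal Vectors Conjecture for arbitrarily many lists. Under this assumption:

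- the exponent of $k$ for PMwWE is exactly $4$, and integer weights do not lower it;
- PMwWE is polynomially harder than unweighted pattern matching with edits; and
- PMwWE is polynomially harder than computing a weighted edit distance.

## 1 Introduction

A copy of a pattern in a text may be damaged by typos or mutations, and some errors are far likelier than others. Weighted edit distance accounts for this. Let $\Sigma$ be an alphabet and $\varepsilon$ the empty string. A *weight function* $w$ assigns a cost $w(a\mapsto b)$ to all $a,b\in\Sigma\cup\{\varepsilon\}$. It is *normalized* if $w(a\mapsto a)=0$ and all other costs are at least $1$. The distance $\mathrm{ed}^w(X\to Y)$ is the least cost of an alignment that turns $X$ into $Y$.

> **Pattern Matching with Weighted Edits, PMwWE$(P,T,k,w)$**
>
> **Input:** A length-$m$ pattern $P$, a length-$n$ text $T$, an integer $k\ge1$, and a normalized weight function $w$.
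>
> **Output:** The set $\mathrm{Occ}^w_k(P,T)$ of all $j$ such that $\mathrm{ed}^w(P\to T[j..j'))\le k$ for some $j'\ge j$.

The unit-cost case has a long history. The $O(nm)$ bound of Sellers [Sel80] was improved to $O(nk)$ by Landau and Vishkin [LV89], and Cole and Hariharan [CH02] obtained $O(n+k^4\cdot n/m)$. Up to logarithmic factors, the exponent $4$ was later reduced to $3.5$ [CKW22] and recently to $3$ [Koc26].

For general weights, the best algorithms are those of Charalampopoulos, Kociumaka, and Wellnitz [CKW25]. They take $\tilde O(nk)$ and $\tilde O(n+k^4\cdot n/m)$ time, where $\tilde O$ hides polylogarithmic factors. The published lower bounds are much weaker, and they are all inherited from the problem of computing a single distance [BI18, CaKW23]. The authors of [CKW25] name this gap as their main open problem. They also ask whether PMwWE can be separated from weighted edit distance, whether the exponent $3.5$ is attainable, and whether integer weights help.

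> *Can either of the two algorithms for PMwWE be improved by a polynomial factor?*

An answer needs a suitable assumption. The strongest earlier bound rests on the APSP Hypothesis, which has since been refuted [AV26], and refutations of the Strong Exponential Time Hypothesis have been announced (see [Chu26] for an account). We use the following form of an assumption of Abboud, Hansen, Vassilevska Williams, and Williams [AHVW16].

**Hypothesis 1.1 (Formula-SAT).** *For all $\gamma,\delta>0$, no algorithm decides the satisfiability of De Morgan formulas with $N$ variables and at most $2^{\gamma N}$ leaves in time $O(2^{(1-\delta)N})$.*

A deterministic algorithm refuting Hypothesis 1.1 would show that $\mathsf{E}^{\mathsf{NP}}$ has no formulas of size $2^{o(N)}$; see the derivation of [AHVW16, Corollary 1]. The hypothesis also follows from the conjecture that $j$-Orthogonal Vectors is hard for every $j$ (Lemma 3.2), which remains open [Chu26].

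**Main Theorem 1.** *Let $1/4<\kappa\le1$ and $\delta>0$. Under Hypothesis 1.1, no algorithm decides whether $\mathrm{Occ}^w_k(P,T)$ is empty, on all instances with $k\le m^\kappa$, in time*
$$O\big(n\cdot m^{\min\{\kappa,\;4\kappa-1\}-\delta}\big).$$
*This remains true if $n=O(m)$, the alphabet has at most $m^\delta$ characters, and $w$ is given explicitly and has integer values at most $k+1$.*

For $\kappa\le1/4$, the algorithm of [CKW25] already takes near-linear time. Thus Main Theorem 1 determines the conditional complexity for every $\kappa$. The table shows the bounds for $n=\Theta(m)$ and $k=m^\kappa$, without subpolynomial factors.

| Range of $\kappa$ | Upper bound [CKW25] | Earlier lower bound (APSP) | This work |
|---|---|---|---|
| $[1/4,\,1/3]$ | $k^4$ | $m$ | $k^4$ |
| $[1/3,\,2/5]$ | $mk$ | $m$ | $mk$ |
| $[2/5,\,1/2]$ | $mk$ | $k^{2.5}$ | $mk$ |
| $[1/2,\,1]$ | $mk$ | $\sqrt{mk^3}$ | $mk$ |

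Section 7 derives the separations. All these results follow from one unconditional reduction. It is deterministic, so the lower bounds also apply to randomized algorithms if Hypothesis 1.1 does.

**Main Theorem 2.** *Fix integers $t\ge2$ and $0\le r\le t/2$. Let $Z\ge 2$ be a power of two, let $F$ be a De Morgan formula with $2t\log_2Z$ variables and at most $Z$ leaves, and let $M\ge Z^{t+r+8}$ be an integer. In $O(M)$ time, we can construct an instance of PMwWE with*
$$M\le m\le n=O(M)\qquad\text{and}\qquad k=O(Z^{t-r+8})$$
*such that $\mathrm{Occ}^w_k(P,T)\ne\varnothing$ if and only if $F$ is satisfiable. The alphabet has $O(Z^3)$ characters, and the weights are integers at most $k+1$.*

Several ingredients have precedents. Nearly periodic strings are known to be the bottleneck of the algorithms [CH02, CKW20, CKW22, CKW25], and we borrow the word *rail* from [Koc26]. The lower bounds for weighted edit distance [CaKW23, BGK25] also use periodicity to make many diagonals cheap. Recursive gadgets for formulas appear in [AHVW16, AB18], and Lemma 3.1 is in their spirit. Our coprime moduli are the classical ones from Gödel's $\beta$-function. The main new ingredient lets a few special characters control the slope of an optimal alignment over a long, unmodified stretch of both strings.

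### Future Directions and Open Problems

- Our weights are asymmetric and violate the triangle inequality. Does the quartic bound hold for symmetric weights?
- Our alphabet has size $m^\delta$. Does a fixed alphabet suffice if edits may be forbidden?
- Can the bound be based on Orthogonal Vectors with only two lists?

## 2 Technical Overview

In this section, we ignore factors polynomial in the size of the formula.

**Counting assignments.** Both strings are powers of a string $Q$ of length $q\approx\ell$, with a few characters replaced. Diagonals of the alignment graph whose index is a multiple of $q$ are almost free; we call them *rails*. Since $Q$ is close to $0101\cdots$, the even diagonals between two rails are also cheap. A path can therefore afford about $\ell$ periods away from the rails.

Each string contains about $G\ge\ell$ *chambers*. A chamber has about $\ell$ periods and few replaced characters, so $m\approx G\ell^2$ and $k\approx G$. A *crossing*, which is a path from one rail to the next, can start in about $G\ell$ periods of either string. We identify these $(G\ell)^2\approx mk$ pairs of periods with assignments, and we make a crossing cheap exactly when its assignment satisfies the formula. For $\ell=G$, there are about $k^4$ assignments.

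**Forcing a crossing.** The two ends of the pattern force rails of different parity. Every occurrence must therefore contain a crossing, but it may choose where.

**Reading the starting point.** The difficulty is that a few characters must distinguish $\ell$ starting periods within a chamber. Call the distance from the first rail the *lane*. Forced deletions increase the lane by $p_0$ units per period, so the lane records the time since the start.

Suppose that the speed changes from $p_0$ to a coprime number $p_d$ at a fixed place in the chamber. From then on, the lane modulo $p_d$ is constant, and it determines the starting period modulo $p_d$. We can test this residue by forbidding some of $p_d$ consecutive lanes. By the Chinese remainder theorem, constantly many small moduli describe the starting period completely.

**Changing the speed.** The new speed must last for about $\ell$ periods, and we cannot afford to modify them. Instead, every period offers optional deletions at increasing prices. One special character, a *toggle*, sends the path along an expensive odd diagonal for a distance that is linear in the lane $a$. One kind of toggle adds $2a$ to the price, and another adds $-2a$, both up to a constant. A toggle of the first kind followed by one of the second thus refunds $2$ for each deletion between them. With $d$ such pairs, exactly the $d$ cheapest classes of optional deletions become profitable, and the speed becomes $p_d$.

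**Evaluating the formula.** We perform one test per leaf. The low-order part of the lane carries a counter from each test to the next, and Lemma 3.1 shows that a non-decreasing counter suffices.

## 3 Preliminaries

**Strings and alignments.** We write $[i..j]$ and $[i..j)$ for closed and half-open integer intervals, and we index strings from $0$. The *alignment graph* of $X$ and $Y$ has vertices $(i,j)\in[0..|X|]\times[0..|Y|]$ and three kinds of edges:

- $(i,j)\to(i+1,j)$ *deletes* $X[i]$ and costs $w(X[i]\mapsto\varepsilon)$;
- $(i,j)\to(i,j+1)$ *inserts* $Y[j]$ and costs $w(\varepsilon\mapsto Y[j])$;
- the diagonal edge $(i,j)\to(i+1,j+1)$ *aligns* $X[i]$ with $Y[j]$ and costs $w(X[i]\mapsto Y[j])$.

Insertions and deletions are *indels*. Aligning two different characters is a *substitution*. The value $\mathrm{ed}^w(X\to Y[j..j'))$ is the distance from $(0,j)$ to $(|X|,j')$.

An edge *consumes* the characters that it deletes, inserts, or aligns. The *image* of a fragment of $X$ under a path is the fragment of $Y$ consumed by the shortest subpath that consumes this fragment of $X$.

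**Formulas.** A De Morgan formula is a binary tree with $\wedge$ or $\vee$ at each inner node and a literal at each leaf. We number the leaves from left to right.

**Lemma 3.1 (Formulas as monotone selections).** *Given a formula $F$ with $s$ leaves, we can compute sets $S^0_c,S^1_c\subseteq[0..s)$ for $c\in[1..s]$ in $O(s^3)$ time with the following property. For an assignment $\xi$, let $S_c(\xi)$ be $S_c^1$ if $\xi$ makes leaf $c$ true and $S_c^0$ otherwise. Then $\xi$ satisfies $F$ if and only if there are $\beta_1\le\dots\le\beta_s$ with $\beta_c\in S_c(\xi)$ for all $c$.*

*Proof.* For a single leaf, take $S_1^0=\varnothing$ and $S_1^1=\{0\}$. Otherwise, let the left and right subformulas be $F_1$ and $F_2$, and let $F_1$ have $s_1$ leaves. Construct their sets recursively, and shift all sets of $F_2$ by $s_1$. For $F_1\wedge F_2$, we are done.

For $F_1\vee F_2$, also add the element $s_1$ to every set of $F_1$ and the element $s_1-1$ to every set of $F_2$. A selection for $F_1$ can be continued with copies of $s_1-1$, and one for $F_2$ can be preceded by copies of $s_1$.

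Conversely, consider a selection for $F$. If $\beta_{s_1}<s_1$, then its first part avoids the added element and certifies $F_1$. Otherwise, its second part is at least $s_1$, so it avoids the added element and certifies $F_2$. ∎

The $j$-Orthogonal Vectors problem asks to choose one vector from each of $j$ lists of $V$ Boolean vectors so that their coordinatewise product is zero. It is conjectured to need time $V^{j-o(1)}$ for every fixed $j$, already in polylogarithmic dimension.

**Lemma 3.2.** *If Hypothesis 1.1 fails, then for some $j$, the $j$-Orthogonal Vectors problem in dimension at most $V$ can be solved in time $O(V^{j-1})$.*

*Proof.* Let $\gamma,\delta$ witness the failure, and take $j\ge\max\{4,3/\gamma,1/\delta\}$. By repeating vectors, assume that $V$ is a power of two. Encode the chosen indices with $N=j\log_2V$ variables.

For each coordinate, take the disjunction, over all vectors that are zero there, of the conjunction saying that this vector is chosen. If a disjunction is empty, the answer is negative. Otherwise, the conjunction of these disjunctions has at most $jV^2\log_2V\le V^3\le2^{\gamma N}$ leaves for large $V$. It is satisfiable exactly when a solution exists, and we decide this in time $O(V^{(1-\delta)j})$. ∎

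## 4 The Period, the Weights, and the Chambers

Sections 4–6 prove Main Theorem 2. Constants hidden by $O(\cdot)$ may depend on $t$.

Let $F$ have $s\le Z$ leaves. Split its variables into $t$ *pattern blocks* and $t$ *text blocks*, each with $\log_2Z$ variables. The blocks of each kind are numbered $1,\dots,t$. We identify an assignment to a block with a *value* in $[0..Z)$.

Leaf $c$ is a *pattern leaf* or a *text leaf* according to the block containing its variable, and $d_c$ denotes the number of that block. The set $S_c(\xi)$ of Lemma 3.1 depends only on the value $\nu$ of that block, so we also write it as $S_c[\nu]$.

### 4.1 Parameters

For $d\in[0..t]$, let $p_d=1+(4000tZ+d)\,t!$. These numbers are odd and exceed $Z$. They are pairwise coprime: a common prime divisor of $p_d$ and $p_{d'}$ would divide $(d-d')\,t!$, and hence $t!$. Set
$$\begin{aligned}
&h=4s, && g=h\cdot t!, && b=hp_0, && f=tg+2s+3,\\
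&\ell=p_1\cdots p_r, && L=4\ell p_t, && u=25(s+2)Lb, && q=13u,\\
&E=q/b, && D=E+L.
\end{aligned}$$
The integers $h,g,b,L,u,q,E,D$ are even. We have $f\le2tg<b/(2000Z)$ and $D+1\le1000ZL$. Consequently,
$$hp_d=b+dg\le2b,\qquad 2s^2\le b,\qquad f(D+1)\le bL/2.\tag{1}$$
Moreover, $b=O(Z^2)$, $D=O(Z^{r+2})$, and $q=O(Z^{r+4})$.

For each leaf $c$, define a *window* $J_c$ and an integer $\phi_c$ by
$$J_c=(25c+8)Lb+[0..hp_{d_c}),\qquad
\phi_c=25cLp_0+t!\Big(14L\sum_{c'<c}d_{c'}-\tbinom{d_c+1}{2}\Big).$$
The windows are disjoint subsets of $[1..u)$. Write an even integer $a\in J_c$ as $a=hA+2\beta$ with $\beta\in[0..2s)$. We call $a$ *blocked* if
$$\beta\notin S_c\big[((A-\phi_c)\bmod p_{d_c})\bmod Z\big].\tag{2}$$
No other integers are blocked.

### 4.2 The Period

The string $Q$ has length $q$. The following offsets in $[0..q)$ are *marked*.

| Name | Offsets |
|---|---|
| probe | $0$ |
| timers | $[1..b]$ |
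| boosters of class $d\in[1..t]$ | $b+(d-1)g+[1..g]$ |
| choosers | $b+tg+[1..2s]$ |
| pattern toggles | $4u$ (up) and $7u$ (down) |
| text toggles | $11u$ (up) and $8u$ (down) |
| text switch | $5u$ |
| pattern switch | $10u$ |
| obstacles | $q-a$ for every blocked $a$ |

These offsets are distinct. The first four rows lie below $u$, and the obstacles lie above $12u$. Their total number is $\sigma=O(sb)=O(Z^3)$.

Each marked offset holds its own character, called a *mark*. Every other offset $i$ holds the character $i\bmod2$. The *parity* of a character is that of its offset.

Each mark has two additional *flagged versions*, one used only in the pattern and one only in the text. They also count as marks. A flagged probe is called a *wall*; from now on, "probe" means the unflagged version. All our strings are powers of $Q$ in which some marks are flagged. We call the copies of $Q$ *periods* and number them from $0$.

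### 4.3 The Weights

Put $\Gamma=20\sigma$. Aligning equal characters is free. Every edit costs
$$(\text{number of flagged characters involved})+\text{toll}+\Gamma\cdot\text{price}.$$
The sum of the last two terms is the *net cost*.

A substitution between two versions of the same mark has toll $0$. Its price is $0$, unless both characters are walls, in which case it is $\infty$. For every other edit, the toll is the number of marks involved, and the price is as follows.

- **Deletions.** The price is $0$ for a timer, a flagged chooser, or a flagged pattern toggle. It is $2d-1$ for a booster of class $d$ and $2t+1$ for the pattern switch. Otherwise, it is $\infty$.
- **Insertions.** The price is $0$ for a flagged text toggle and $2t+1$ for the text switch. Otherwise, it is $\infty$.
- **Substitutions.** The price is $\infty$ if
  1. the pattern character is a timer;
  2. either character is a wall or a flagged toggle;
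  3. the pattern character is the probe and the text character is odd; or
  4. the pattern character is the probe and the text character is an obstacle.

  Otherwise, the price is $2$ if the parities differ and $0$ if they agree.

Every edit costs at least $1$. Once $k$ is fixed, we replace all costs above $k$ by $k+1$. This does not affect the paths of cost at most $k$. A character is *deletable* or *insertable* if the corresponding indel has finite price.

For an integer $\theta$, *rail $\theta$* consists of the vertices $(i,j)$ with $j-i=\theta q$. The definitions give the following facts.

**Observation 4.1.**

1. *A diagonal edge on a rail has net cost $0$, unless it aligns two walls.*
2. *Consider a path with no diagonal edge on a rail. It pays toll $1$ for every mark it consumes. If it avoids all infinite prices, except possibly those of case 4, then it consumes no wall, deletes all timers and flagged toggles that it consumes in the pattern, and inserts all flagged toggles that it consumes in the text.*
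3. *For real $\mu\ge0$, a fragment of length $\mu q$ has between $b(\mu-1)$ and $b(\mu+1)$ timers and between $\sigma(\mu-1)$ and $\sigma(\mu+1)$ marks. It has at most $(b+f)(\mu+1)$ deletable and at most $3(\mu+1)$ insertable characters.*

### 4.4 The Chambers

A *delay vector* is a tuple $\rho=(\rho_1,\dots,\rho_t)$ with $\rho_d=0$ for $d\le r$ and $\rho_d\in[0..p_d)$ for $d>r$. There are $G=p_{r+1}\cdots p_t=O(Z^{t-r})$ delay vectors.

The *pattern chamber* $P_\rho$ is $Q^D$ with the following marks flagged:

- the probe of period $0$;
- for every leaf $c$, all choosers of period $(25c-5)L$;
- for every pattern leaf $c$, with $z=25cL+\rho_{d_c}$, the up pattern toggle in the periods $z+[0..d_c)$ and the down pattern toggle in the periods $z+14L+[0..d_c)$.

The *text chamber* $T_\rho$ is defined in the same way, with text leaves and text toggles, and without flagged choosers. Each chamber has $O(Z^2)$ flagged characters.

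## 5 Crossing from One Rail to the Next

In this section, we work in the alignment graph of a pattern chamber $P_\rho$ and a text chamber $T_{\rho'}$.

**Definition 5.1.** A *crossing* is a path from some rail $\theta$ to rail $\theta-1$ that has no inner vertex on a rail. The *lane* of its vertex $(i,j)$ is $i-j+\theta q$.

The lane starts at $0$, ends at $q$, and lies strictly between these values elsewhere. Each deletion increases it by one, and each insertion decreases it by one. Characters aligned at lane $a$ differ in parity exactly when $a$ is odd. A probe aligned at lane $a$ meets offset $q-a$ of the text.

**Proposition 5.2.** *We can compute a positive integer $C=O(Z^4q)$, independent of the chambers, with the following properties.*

1. *If some pair of chambers has a crossing of net cost at most $C$, then $F$ is satisfiable.*
2. *If $F$ is satisfiable, then some pair of chambers has a crossing of net cost at most $C$ that starts on a rail $\theta\in[2..L]$ with $\theta$ even.*

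We first disregard the obstacles. The *relaxed price* is the price computed without case 4 of the substitution rule. A crossing is *legal* if its relaxed price is finite. The price of a legal crossing equals its relaxed price, unless the crossing aligns a probe at a blocked lane, in which case its price is infinite.

### 5.1 Timing

**Lemma 5.3 (All legal crossings follow the same schedule).** *A legal crossing starts in one of the first $2L$ periods of $P_\rho$ and has $|\theta|\le2L$. Each of its vertices $(i,j)$, with lane $a$, satisfies*
$$\big|\,a/b-\lfloor i/q\rfloor\,\big|\le3L.$$

*Proof.* Let the crossing start at $(xq+\omega,\,yq+\omega)$ with $\omega\in[0..q)$, so that $\theta=y-x$. Consider a prefix that consumes $\mu q$ pattern characters and ends at lane $a$. It consumes at most $\mu q$ text characters. By Observation 4.1,
$$b(\mu-1)-3(\mu+1)\le a\le(b+f)(\mu+1).$$
Since $\mu\le D$ and $f\ge3$, inequality (1) gives $|a/b-\mu|\le1+L/2\le L-1$.

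For the entire crossing, $a/b=E$. It therefore consumes at least $(E-L+1)q$ pattern characters and at least $(E-L)q$ text characters. Both chambers have $E+L$ periods, so $0\le x\le2L-1$ and $0\le y\le2L$. Finally, a prefix ending in row $i$ has $|\mu-\lfloor i/q\rfloor|\le x+1\le2L$, which proves the last claim. ∎

Put $\tau_0=20L$ and $\tau_1=25(s+1)L$. By Lemma 5.3, a legal crossing starts before period $\tau_0$ and ends after period $\tau_1$ of the pattern. Its lanes up to period $\tau_1$ are smaller than $u$.

Probes cannot be deleted. Let $a_\tau$ be the lane at which the probe of period $\tau$ is aligned; this lane is even. For $\tau\in[\tau_0..\tau_1)$, *round $\tau$* is the subpath that starts with this edge and ends just before the edge aligning the next probe. Since the lanes are smaller than $u$, round $\tau$ consumes the offsets $[0..12u]$ of text period $\tau+\theta$, and otherwise only text offsets above $12u$.

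We next locate the flagged toggles. Define
$$z_c=\begin{cases}25cL+\rho_{d_c}&\text{if $c$ is a pattern leaf,}\\ 25cL+\rho'_{d_c}-\theta&\text{if $c$ is a text leaf.}\end{cases}$$
The up toggles of leaf $c$ are consumed in rounds $z_c+[0..d_c)$ and its down toggles in rounds $z_c+14L+[0..d_c)$. We have $|\theta|\le2L$ and $t\le p_t\le L/4$, so these rounds lie in $[(25c-2)L..(25c+17)L)$.

It follows that the rounds contain all flagged toggles of both chambers, at most one per round. The *$c$-th chooser round*, which is round $(25c-5)L$, precedes the toggles of leaf $c$ and follows those of earlier leaves.

The *level* $\lambda_\tau$ is the number of flagged up toggles minus the number of flagged down toggles in the rounds before $\tau$. It lies in $[0..t]$ and is zero at $\tau_0$, at $\tau_1$, and in the chooser rounds.

Leaf $c$ contributes $14Ld_c$ to $\sum_\tau\lambda_\tau$. On its *plateau* $[(25c+3)L..(25c+12)L]$, we have $\lambda_\tau=d_c$ and
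$$\sum_{\tau'<\tau}\lambda_{\tau'}=14L\sum_{c'<c}d_{c'}+d_c(\tau-z_c)-\binom{d_c+1}{2}.\tag{3}$$

### 5.2 Cost

The *partner* of a pattern toggle is the text switch, and the partner of a text toggle is the pattern switch. A round is *regular* in either of two cases: it has no flagged toggle and inserts or deletes no switch; or it has a flagged toggle, and the only switch it inserts or deletes is the partner.

The number $v$ of *deviations* of a legal crossing counts:

- in each round $\tau$, the deleted boosters of class above $\lambda_\tau$ and the undeleted boosters of class at most $\lambda_\tau$;
- the irregular rounds; and
- the boosters and switches inserted or deleted outside the rounds.

Let $\Delta_\tau=\lambda_{\tau+1}-\lambda_\tau$. Let $K_\tau$ be $0$, $2u+2t+1$, or $4u+2t+1$ according to whether $\Delta_\tau$ is $0$, $1$, or $-1$. Define
$$\Pi=\sum_{\tau=\tau_0}^{\tau_1-1}\big(K_\tau-2b\lambda_\tau-g\lambda_\tau^2\big),\qquad
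\bar\mu=\frac1b\Big(q-14Lg\sum_{c=1}^sd_c\Big).$$
The contribution of leaf $c$ to $\Pi$ does not depend on $z_c$. It is at least $(6u-42Lb)d_c>0$ and at most $(6u+4t+2)d_c$. Thus $\Pi$ is independent of $\rho,\rho',\theta$ and satisfies $0<\Pi=O(sq)$. We also have $0<\bar\mu\le E$.

**Lemma 5.4 (Every deviation is paid for).** *Consider a legal crossing with $v$ deviations.*

1. *Its relaxed price is at least $\Pi+v$. It equals $\Pi$ if $v=0$ and the crossing aligns characters at odd lanes only between a flagged toggle and its partner.*
2. *Its toll differs from $2\sigma\bar\mu$ by at most $(7+2v)\sigma$.*

*Proof.* Throughout the proof, prices are relaxed. Split round $\tau$ into a *head*, which ends once $u$ pattern characters have been consumed, and a *tail*.

The indels in the head are the deletions of all $b$ timers, of a set $B_\tau$ of boosters, and of some number $\chi_\tau$ of choosers. The indels in the tail involve only the two switches and the flagged toggle, if there is one. Let $e_\tau\in[-2..2]$ be the change of lane in the tail. Then
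$$a_{\tau+1}-a_\tau=b+|B_\tau|+\chi_\tau+e_\tau.\tag{4}$$
Let $\iota_\tau$ be $1$ if the round is irregular and $0$ otherwise.

> **Claim 5.5.** *The price of the tail is at least $K_\tau+2\Delta_\tau a_{\tau+1}+2t|e_\tau|+\iota_\tau$. In a regular round, equality holds and $e_\tau=0$.*

*Proof of the claim.* Write $a=a_{\tau+1}$. This is the lane after the last indel of the tail, and it is even.

Suppose first that the round has no flagged toggle. If the tail has no indel, its price is zero. Otherwise, it has at least $\max\{1,|e_\tau|\}$ indels, each of price $2t+1$, and the bound follows.

Next, suppose that the round has a flagged toggle and is regular. The tail has one deletion and one insertion. Its lane equals $a$ outside these two edits and is odd between them. The number of pairs aligned between them is as follows.

| Toggle | First indel | Second indel | Pairs |
|---|---|---|---|
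| pattern, up | pattern offset $4u$ | text offset $5u$ | $u+a$ |
| pattern, down | text offset $5u$ | pattern offset $7u$ | $2u-a$ |
| text, up | pattern offset $10u$ | text offset $11u$ | $u+a$ |
| text, down | text offset $8u$ | pattern offset $10u$ | $2u-a$ |

Each such pair has price $2$, and the switch has price $2t+1$. The total is $K_\tau+2\Delta_\tau a$.

Finally, suppose that the round has a flagged toggle and is irregular. If the tail has one or three indels, its lane is odd until the first of them. That indel occurs at pattern offset at least $4u$, so at least $3u$ pairs are aligned at an odd lane.

If the tail has two indels, they are the toggle and the switch in the same string. Their offsets differ by at least $3u$, and the lane between them is odd.

In both cases, the price is at least $6u-2$. Since $0<a<u$, the claimed bound is at most $4u+6t+2$, which is smaller. ∎

We now sum over the rounds. Since $\lambda_{\tau_0}=\lambda_{\tau_1}=0$ and $\lambda_\tau\chi_\tau=0$, summation by parts and (4) give
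$$\sum_\tau\Delta_\tau a_{\tau+1}=-\sum_\tau\lambda_\tau(a_{\tau+1}-a_\tau)=-\sum_\tau\lambda_\tau\big(b+|B_\tau|+e_\tau\big).$$
We also have $2t|e_\tau|\ge2\lambda_\tau e_\tau$. Adding the booster prices to Claim 5.5 shows that the total price of the rounds is at least
$$\sum_\tau\Big(K_\tau-2b\lambda_\tau+\iota_\tau+\sum_{\alpha\in B_\tau}\big(2\,\mathrm{class}(\alpha)-1-2\lambda_\tau\big)\Big).$$

A term of the inner sum is at most $-1$ if the class is at most $\lambda_\tau$, and at least $1$ otherwise. The inner sum is therefore minimized by deleting exactly the classes $1,\dots,\lambda_\tau$. Its minimum is $-g\lambda_\tau^2$, and each deviating booster adds at least $1$. Each deviation outside the rounds also has price at least $1$.

This proves the lower bound in part 1. Under the stated conditions, all these inequalities are equalities.

For part 2, let the crossing consume $\mu q$ pattern characters, and hence $(\mu-1)q$ text characters. By Observation 4.1, its toll is within $3\sigma$ of $2\sigma\mu$. Its total change of lane is $q$, and it comes from three sources:

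- the timers contribute a number within $b$ of $b\mu$;
- the choosers contribute between $0$ and $2s^2\le b$;
- all other indels contribute a number within $2v$ of $g\sum_\tau\lambda_\tau=14Lg\sum_cd_c$.

Hence $|\mu-\bar\mu|\le2+2v/b\le2+v$, which gives the bound on the toll. ∎

### 5.3 Reading an Assignment

Consider a legal crossing without deviations. By (4),
$$a_{\tau+1}=a_\tau+h(p_0+t!\,\lambda_\tau)+\chi_\tau.\tag{5}$$
All probe lanes are even, so every $\chi_\tau$ is even. Define integers $A$ and $\beta_1\in[0..2s)$ by
$$a_{\tau_0+1}=h\big(A+p_0(\tau_0+1)\big)+2\beta_1.$$
For $c\ge2$, let $\beta_c=\beta_{c-1}+\chi_\tau/2$, where $\tau$ is the $c$-th chooser round. Thus $0\le\beta_c-\beta_{c-1}\le s$.

The crossing *reads* the assignment $\xi$ in which pattern block $d$ and text block $d$ have, respectively, the values
$$\big((A+p_0\rho_d)\bmod p_d\big)\bmod Z
\qquad\text{and}\qquad
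\big((A+p_0(\rho'_d-\theta))\bmod p_d\big)\bmod Z.\tag{6}$$

**Lemma 5.6 (The windows test the leaves).** *A legal crossing without deviations has finite price if and only if $\beta_c\in S_c(\xi)$ for every leaf $c$.*

*Proof.* Fix a leaf $c$ and write $d=d_c$. By Lemma 5.3, any probe whose lane lies in $J_c$ belongs to a period between $(25c+5)L$ and $(25c+11)L+2$. Such a period is on the plateau of $c$.

The same lemma shows that the first probe of the plateau has a lane below $J_c$ and that the last has a lane above $J_c$. By (5), consecutive probe lanes on the plateau differ by $hp_d=|J_c|$. So exactly one probe, in some period $\tau$, has its lane in $J_c$.

Iterating (5), we obtain $a_\tau=hA_\tau+2\beta_c$, where $A_\tau=A+p_0\tau+t!\sum_{\tau'<\tau}\lambda_{\tau'}$. Substituting (3) and $p_d=p_0+d\cdot t!$ gives
$$A_\tau-\phi_c=A+p_0(z_c-25cL)+p_d(\tau-z_c).$$
Thus $((A_\tau-\phi_c)\bmod p_d)\bmod Z$ is the value that (6) gives to the block of leaf $c$. By (2), whenever $\beta_c<2s$, the lane $a_\tau$ is blocked exactly when $\beta_c\notin S_c(\xi)$.

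If $\beta_c\in S_c(\xi)$ for all $c$, then every $\beta_c$ is below $s$. No probe lane is blocked, so the price is finite.

Conversely, suppose that no probe lane is blocked. We have $\beta_1<2s$. Whenever $\beta_c<2s$, we obtain $\beta_c\in S_c(\xi)\subseteq[0..s)$, and hence $\beta_{c+1}<2s$. Induction completes the proof. ∎

### 5.4 Proof of Proposition 5.2

Set
$$C=\Gamma\Pi+\lfloor2\sigma\bar\mu\rfloor+7\sigma=O(\sigma sq)=O(Z^4q).$$

**Part 1.** A crossing of net cost at most $C$ is legal. By Lemma 5.4 and $\Gamma=20\sigma$, its net cost is at least $\Gamma\Pi+2\sigma\bar\mu-7\sigma+18\sigma v$. Hence $18v\le14$, so $v=0$. By Lemmas 5.6 and 3.1, the assignment it reads satisfies $F$.

**Part 2.** Take a satisfying assignment $\xi$, with values $\nu_d$ in the pattern blocks and $\nu'_d$ in the text blocks. Let $\beta_1\le\dots\le\beta_s$ be a selection from Lemma 3.1, and put $\beta_0=0$.

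The moduli are odd and pairwise coprime. By the Chinese remainder theorem, there are even integers $x\in[2..2\ell]$ and $y\in[2\ell+2..4\ell]$ with
$$-p_0x\equiv\nu_d\quad\text{and}\quad-p_0y\equiv\nu'_d\pmod{p_d}\qquad\text{for all }d\le r.$$
For $d>r$, choose $\rho_d,\rho'_d\in[0..p_d)$ so that
$$p_0(\rho_d-x)\equiv\nu_d\quad\text{and}\quad p_0(\rho'_d-y)\equiv\nu'_d\pmod{p_d}.$$
Then $\theta=y-x$ is even and lies in $[2..L]$. The levels $\lambda_\tau$ are determined by $\rho,\rho',\theta$.

Start at $(xq+1,yq+1)$ in the graph of $P_\rho$ and $T_{\rho'}$, and proceed as follows until the lane reaches $q$.

- Delete every timer of the pattern.
- In round $\tau$, delete the boosters of class at most $\lambda_\tau$.
- Insert or delete each flagged toggle and its partner, as in the table of Claim 5.5.
- In the $c$-th chooser round, delete the first $2(\beta_c-\beta_{c-1})$ choosers.
- Align all other characters.

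After the first edge, the lane stays positive. Before period $\tau_1$, it is at most $(b+f)\tau_1<u$, so the prescribed edits occur in the stated rounds. Each full period increases the lane by at least $b$. The path thus reaches lane $q$ within $E$ periods. Since $x,y\le L$, it stays inside both chambers.

Apart from the toggles and their partners, deletions come in contiguous groups of even size, except possibly for the final group. Hence characters are aligned at odd lanes only between a flagged toggle and its partner. In particular, all probe lanes are even. The path is therefore a legal crossing without deviations.

We have $a_{\tau_0+1}=b(\tau_0+1-x)+2\beta_1$, so $A=-p_0x$. By (6), the crossing reads $\xi$, and its counters are the chosen $\beta_c$. By Lemma 5.6, its price equals its relaxed price. By Lemma 5.4, this price is $\Pi$ and the toll is at most $2\sigma\bar\mu+7\sigma$. The net cost is an integer, so it is at most $C$. ∎

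## 6 Forcing a Crossing

We now assemble the chambers and finish the proof of Main Theorem 2.

### 6.1 The Pattern and the Text

Let $H$ be the least multiple of $D$ with $Hq\ge3C+Dq$. The *left fence* is $Q^H$ with a wall in every odd period. The *right fence* is $Q^H$ with a wall in every even period.

Let $P^\circ$ consist of the left fence, all $G$ pattern chambers, and the right fence, in this order. With $G'=G+2H/D+1$, it has $(G'-1)D$ periods. Let $T^\circ$ be a concatenation of $3G'$ text chambers in which every $T_\rho$ occurs among the middle $G'$ chambers. The walls of $T^\circ$ lie exactly in the periods divisible by $D$.

Let $B$ be the total number of flagged characters in $P^\circ$ and $T^\circ$, and set $k=B+C$. Let $R$ be the least integer with $Rq\ge\max\{M,|T^\circ|+k\}$. Define
$$P=Q^RP^\circ Q^R\qquad\text{and}\qquad T=Q^RT^\circ Q^R.$$
Below, we number periods from the start of $P^\circ$ and $T^\circ$. The two paddings have equal length, so this does not change the numbering of rails.

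We have $C=O(Z^{r+8})$, $H=O(Z^{r+4})$, and $G'=O(Z^{t-r}+Z^4)$. Using $r\le t-r$, we obtain
$$k=O(C+H+G'Z^2)=O(Z^{t-r+8}),\qquad |T^\circ|=O((GD+H)q)=O(Z^{t+r+8}).$$
Thus $M\le m\le n=O(M)$. The strings and the $O(Z^6)$ entries of the weight table can be written down in $O(M)$ time.

### 6.2 Correctness

**Lemma 6.1.** *If $F$ is satisfiable, then $\mathrm{Occ}_k^w(P,T)\ne\varnothing$.*

*Proof.* Take the crossing from part 2 of Proposition 5.2. Let its pattern chamber start in period $X$ of $P^\circ$. Use a copy of its text chamber that starts in a period $Y\in[G'D..2G'D)$ of $T^\circ$. Both $X$ and $Y$ are multiples of $D$.

In the graph of $P$ and $T$, the crossing leads from rail $Y-X+\theta$ to rail $Y-X+\theta-1$. Both indices lie between $0$ and $(2G'+1)D=(n-m)/q$. We can therefore extend the crossing backward along the first rail to row $0$ and forward along the second rail to row $m$.

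On the first rail, text walls meet pattern periods congruent to $-\theta$ modulo $D$. These periods are even and not divisible by $D$. The pattern walls before the crossing lie in odd periods or in periods divisible by $D$.

On the second rail, text walls meet odd pattern periods. All pattern walls after the crossing lie in even periods.

Hence no two walls are aligned, and both extensions have net cost zero by Observation 4.1. The total cost is at most $B+C=k$. ∎

**Lemma 6.2.** *If $\mathrm{Occ}_k^w(P,T)\ne\varnothing$, then $F$ is satisfiable.*

*Proof.* Consider a path of cost at most $k$ from row $0$ to row $m$. It makes at most $k$ deletions, so it leaves at most $n-m+k\le Rq$ text characters unconsumed. It therefore consumes all of $T^\circ$.

Since the two strings use different flagged characters, the path pays $B$ for flags. Its net cost is thus at most $C$. Every deletion has toll $1$, so there are at most $C$ deletions.

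The image of each padding $Q^R$ has length at least $Rq-C$. Hence the image of $P^\circ$ extends at most $C$ characters beyond either end of $T^\circ$. The image of each fence has length at least $Hq-C$. It therefore includes at least $Hq-3C\ge Dq$ consecutive positions of $T^\circ$, and so it includes a text wall.

A text wall cannot be inserted, and it can be aligned only with an unflagged probe. These probes lie in even periods of the left fence and in odd periods of the right fence. The path thus visits an even rail in the left fence and an odd rail in the right fence. Between the two visits, it has a subpath $\mathcal C$ that joins adjacent rails and has no inner vertex on a rail.

Suppose that $\mathcal C$ leads from a rail $\theta$ to rail $\theta+1$ and consumes $\mu q$ pattern characters. Then its insertions outnumber its deletions by $q$. By Observation 4.1, however, the difference is at most
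$$3(\mu+2)-b(\mu-1)\le b+6<q.$$
Hence $\mathcal C$ leads from a rail $\theta$ to rail $\theta-1$, and it makes at least $q$ deletions.

The subpath $\mathcal C$ consumes no wall and lies between two text walls. So it stays in one text chamber. A wall-free fragment of $P^\circ$ either lies in one chamber or has length less than $2q$. In the latter case, it has at most $3(b+f)<q$ deletable characters. So $\mathcal C$ also stays in one pattern chamber.

Thus $\mathcal C$ is a crossing of net cost at most $C$, and part 1 of Proposition 5.2 applies. ∎

Lemmas 6.1 and 6.2 complete the proof of Main Theorem 2.

## 7 Lower Bounds and Separations

**Proof of Main Theorem 1.** Put $\eta=\min\{1+\kappa,4\kappa\}\in(1,2]$. Suppose that an algorithm runs in time $O(n\cdot m^{\eta-1-\delta})$ on the stated instances. We may assume that $\delta\le\eta-1$.

Fix an even integer $t\ge144/\delta$, and put $r=\lceil t-2t\kappa/\eta\rceil$. Since $\kappa/\eta\in[1/4,1/2]$ and $\eta-\kappa\le1$, we have
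$$0\le r\le t/2,\qquad t-r\le2t\kappa/\eta,\qquad t+r\le2t/\eta+1.$$

Consider a formula with $N$ variables and at most $2^{N/(2t)}$ leaves. Set $Z=2^{\lceil N/(2t)\rceil}$, add unused variables as needed, and apply Main Theorem 2 with $M=\lceil Z^{2t/\eta+36}\rceil$.

The resulting instance has $k=O(Z^{2t\kappa/\eta+8})$ and $m^\kappa\ge Z^{2t\kappa/\eta+9}$. For large $N$, it therefore satisfies $k\le m^\kappa$, and its alphabet has $O(Z^3)\le m^\delta$ characters. Constructing and solving it takes time
$$O(M^{\eta-\delta})\le O(Z^{2t-t\delta+72})\le O(Z^{2t(1-\delta/4)})=O(2^{(1-\delta/4)N}).$$
This contradicts Hypothesis 1.1. ∎

**Corollary 7.1 (Both algorithms are optimal).** *Under Hypothesis 1.1, for no $\delta>0$ can PMwWE be solved in time $O(nk^{1-\delta})$ or $O(n+k^{4-\delta}\cdot n/m)$, even for integer weights.*

*Proof.* Assume $\delta\le1$. For $k\le m^{1/3}$, both bounds are $O(n\cdot m^{1/3-\delta/3})$. Apply Main Theorem 1 with $\kappa=1/3$. ∎

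The same barrier applies to the $\tilde O(k^4)$-time algorithm of [CKW25] in the PILLAR model. For ordinary strings, each operation of that model takes constant time after linear preprocessing [CKW20, Theorem 7.2]. A smaller exponent in that model would thus contradict Corollary 7.1.

**Corollary 7.2 (Separations).** *Assume Hypothesis 1.1, and consider instances with $n=\Theta(m)$ and $k\le m^\kappa$.*

1. *For $1/4<\kappa<1/2$, PMwWE is polynomially harder than its unit-cost special case.*
2. *For $1/4<\kappa<1$, PMwWE is polynomially harder than deciding whether two strings of length $O(m)$ have weighted edit distance at most $k$.*

*Proof.* Main Theorem 1 excludes every exponent of $m$ below $\min\{1+\kappa,4\kappa\}$. The unit-cost problem can be solved in $\tilde O(m+k^3)$ time [Koc26], and the distance problem in $\tilde O(m+\sqrt{mk^3})$ time [CaKW23]. Their exponents are $\max\{1,3\kappa\}$ and $\max\{1,(1+3\kappa)/2\}$, respectively. In the stated ranges, these are strictly smaller than $\min\{1+\kappa,4\kappa\}$. ∎
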